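# Convergence rates of narrow-stencil summation-by-parts discretizations of second-order problems on curvilinear multiblock grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonal-norm, narrow-stencil summation-by-parts (SBP) operators for the second derivative have order $2p$ in the interior and order $p$ near block boundaries. The resulting schemes are expected to converge at the rate $p+2$, but existing proofs require constant coefficients. We determine the rate for variable tensor coefficients on curvilinear multiblock grids in two and three dimensions. The results cover elliptic problems and the heat, wave, and Schrödinger equations. If the adjoint problem is $H^2$-regular, the error is $O(h^{p+2})$ for $p\ge3$ and $O(h^4|\log h|^{1/2})$ for $p=2$. It improves to $O(h^{\min(2p,\,p+5/2)})$ when the mixed-derivative coefficients vanish at the block corners. Examples show that each of these bounds that is weaker than $h^{2p}$ is attained. In particular, the standard fourth-order scheme is not fourth-order convergent in general. With mixed boundary conditions it can lose a power of $h$, even for a single block, constant coefficients, and a cubic solution.

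## 1. Introduction

Summation-by-parts (SBP) finite difference operators [1, 2], combined with simultaneous approximation terms (SATs), give energy stable discretizations of diffusion and wave problems on curvilinear multiblock grids [3, 4]. The stability proofs use a diagonal norm, and the standard operators of interior order $2p$ then have only order $p$ near the block boundaries. A direct energy estimate yields the convergence rate $p+1/2$. For narrow-stencil second-derivative operators, computations typically show the rate $\min(2p,p+2)$, which serves as a rule of thumb [4]. To our knowledge, it has remained open whether this rule is true for the variable-coefficient, multidimensional problems for which the schemes were designed.

The existing theory rests on normal mode analysis, beginning with Gustafsson's work on first-order systems [5]. Svärd and Nordström [6, 7] proved a gain of $q$ orders for constant-coefficient equations of spatial order $q$. They later treated interfaces and briefly indicated an extension to several dimensions [8]. For the one-dimensional wave equation, Wang and Kreiss [9] found rates both below and above $p+2$, and showed that the penalty must exceed its stability limit. The closest multidimensional result is that of Wang, Nissen, and Kreiss [10]. They separate variables in the constant-coefficient wave equation on a Cartesian grid, allow truncation errors concentrated at corners, and bound the error in the mean square in time. Energy methods do not need constant coefficients but have given weaker rates. Abarbanel, Ditkowski, and Gustafsson [11] obtained a gain of $3/2$ for the heat equation; see also [12].

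A separate line of work concerns output functionals, which converge at the rate $2p$ for adjoint consistent schemes [13–16]. Worku and Zingg [17] studied this effect for diffusion problems and multidimensional SBP operators. Their argument tests the truncation error against a smooth adjoint solution, and uses summation by parts to move the operator onto whichever factor it differentiates exactly. We apply this idea to the error in the solution itself. The relevant adjoint then has at most two derivatives. We therefore first turn superconvergence into a statement about moments of the closure error, which can be used with nonsmooth test functions.

This work has three objectives: (1) to bound the solution error for variable coefficients on curvilinear multiblock grids, (2) to extend the bound to unsteady problems, and (3) to show that the rates are sharp. For an $H^2$-regular adjoint problem, the outcome is as follows.

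| | No mixed derivatives at block corners | General case |
|---|---|---|
| $p=2$ | $h^4$ | $h^4\lvert\log h\rvert^{1/2}$ |
| $p\ge3$ | $h^{p+5/2}$ | $h^{p+2}$ |

The proofs also use several classical tools: the Aubin–Nitsche argument as applied to interior penalty methods [18], elliptic projections [19, 20], the borrowing technique [21], the flux form of SBP operators [22], and Bramble–Hilbert estimates for difference schemes [23].

Section 2 defines the operators, Section 3 states the model problem, and Section 4 gives the discretization. The error estimates are derived in Section 5, and their sharpness is proved in Section 6. Section 7 contains the conclusions.

## 2. Notation and definitions

Let $x_j=jh$, $0\le j\le N$, with $h=1/N$ sufficiently small. A function and its restriction to a grid are denoted by the same letter. We write $(\delta v)_j=v_{j+1}-v_j$, and $\mathbf e_0,\mathbf e_N$ are the first and last unit vectors. Positive constants $c$ and $C$ are independent of $h$ and of the grid functions involved. Throughout, $p\ge2$.

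**Definition 1 (Compatible SBP operators).** The matrices $\mathsf D\approx\partial_x$ and
$$\mathsf D^{(2)}(b)=\mathsf H^{-1}\big(-\mathsf M(b)+b_N\mathbf e_N\mathbf d_N^T-b_0\mathbf e_0\mathbf d_0^T\big)\approx\partial_x b\,\partial_x$$
are compatible SBP operators of order $(2p,p)$ if the following hold.

1. $\mathsf H=h\operatorname{diag}(\omega_j)$ with $\omega_j=\omega_{N-j}>0$, and $\mathsf{HD}+\mathsf D^T\mathsf H=\mathbf e_N\mathbf e_N^T-\mathbf e_0\mathbf e_0^T$.
2. $\mathsf M(b)$ is symmetric and linear in $b$. The remainder $\mathsf R(b)=\mathsf M(b)-\mathsf D^T\mathsf H\operatorname{diag}(b)\mathsf D$ is positive semidefinite whenever $b\ge0$.
3. For a fixed $n$, row $j$ involves only nodes and values of $b$ with indices within $n$ of $j$. The first $n$ and last $n$ rows are the two *closures*, and they contain the supports of $\mathbf d_0$ and $\mathbf d_N$, respectively. The coefficients of $\mathsf H/h$, $h\mathsf D$, $h\mathsf M(\cdot)$, $h\mathbf d_0$, and $h\mathbf d_N$ are independent of $N$. In the remaining, interior, rows they are translation invariant and $\omega_j=1$.
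4. $\mathsf Dx^m$ is exact for $m\le q$, and $\mathsf D^{(2)}(x^a)x^m$ is exact for $a+m\le q+1$. Here $q=p$ in the closures and $q=2p$ in the interior. The boundary derivatives $\mathbf d_0^T$ and $\mathbf d_N^T$ are exact up to degree $p+1$.

Such operators are constructed for $p=2,3$ in [2]. By Taylor's theorem, their truncation errors are $O(h^q)$.

Exactness gives $\mathsf M(1)1=0$ and $\mathsf M(1)x=\mathbf e_N-\mathbf e_0$. Hence $\varphi^T\mathsf R(1)\varphi=0$ for affine $\varphi$. If $|b|\le\beta$, then $0\preceq\mathsf R(b+\beta)\preceq2\beta\mathsf R(1)$, so $\mathsf R(b)\varphi=0$. Thus
$$\mathsf M(b)\varphi=\varphi'\,\mathsf D^T\mathsf Hb\qquad\text{for affine }\varphi.\tag{1}$$

In particular, $\mathsf M(b)$ has zero row sums, and $v^T\mathsf M(b)w=-\frac12\sum_{j,l}\mathsf M(b)_{jl}(v_j-v_l)(w_j-w_l)$. Expanding the differences, and doing the same for $\mathsf D$, gives the flux forms
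$$v^T\mathsf M(b)w=h^{-1}(\delta v)^T\mathsf G(b)\,\delta w,\qquad \mathsf{HD}v=\mathsf K\,\delta v,\qquad \mathsf G(1)1=\mathsf K^T1=1.\tag{2}$$
The matrices $\mathsf G(b)=\mathsf G(b)^T$ and $\mathsf K$ are banded with bounded entries, and each entry of $\mathsf G(b)$ is linear in nearby values of $b$. The last identities in (2) follow from $v^T\mathsf M(1)x=1^T\mathsf{HD}v=v_N-v_0$.

**Assumption 1.** For large $N$, the nullspace of $\mathsf M(1)$ consists of the constants. The symbols of the interior stencils of $h\mathsf D$ and $h\mathsf M(1)$ have no common zero in $\mathbb C\setminus\{0,1\}$.

The first condition is nullspace consistency [7, 24]. By property 2, it holds whenever $\mathsf D$ annihilates only constants. The second condition excludes wide stencils and holds for the narrow central stencils of orders four and six. This is checked in Appendix A, where the following lemma is also proved.

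**Lemma 1.** *Under Assumption 1, $v^T\mathsf M(1)v\ge c\,h^{-1}\sum_j(\delta v)_j^2$ for all $v$.*

## 3. Model problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. It is divided into finitely many nonoverlapping blocks $\Omega_k=\Phi_k([0,1]^d)$, where each $\Phi_k$ is a smooth diffeomorphism of the closed cube. Every block face belongs to the Dirichlet boundary $\Gamma^D$, to the Neumann boundary $\Gamma^N$, or to the set of interfaces $\Gamma^I$. An interface is a whole face of two blocks, and its two parametrizations differ by a symmetry of the reference face.

Let $Lu=-\nabla\cdot(\Lambda\nabla u)$, where $\Lambda$ is symmetric positive definite and smooth on each closed block. We consider the steady problem
$$Lu+\nu u=f\quad\text{in }\Omega,\tag{3}$$
where $\nu\ge0$ is a constant that is positive if $\Gamma^D=\emptyset$. We also consider the unsteady problems
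$$\mathcal Tu+Lu=f,\qquad \mathcal T\in\{\partial_t,\ \partial_t^2,\ -\mathrm i\partial_t\}.\tag{4}$$
In all cases, $u$ is prescribed on $\Gamma^D$ and its conormal derivative on $\Gamma^N$.

In the reference coordinates $\xi$ of a block, with $\partial_i=\partial/\partial\xi_i$ and $J=|\det\nabla\Phi_k|$,
$$JLu=-\sum_{i,j}\partial_i(\kappa_{ij}\partial_ju),\qquad \kappa=J(\nabla\Phi_k)^{-1}\Lambda(\nabla\Phi_k)^{-T}.$$
For a face $\gamma=\{\xi_i=0\}$ or $\gamma=\{\xi_i=1\}$ we write $\gamma\perp i$, and set $n_\gamma=-1$ or $n_\gamma=1$, respectively. The outward flux is $\mathcal F_\gamma u=n_\gamma\sum_j\kappa_{ij}\partial_ju$.

Let $X$ be the space of continuous functions that are $C^{2p+2}$ on each closed block and have continuous flux across the interfaces. It carries the blockwise $C^{2p+2}$ norm.

A *corner* of a block is the intersection of two of its faces $\gamma\perp i$ and $\gamma'\perp j$ with $i\ne j$. It is a vertex if $d=2$ and an edge if $d=3$. Let $\mu$ be the largest value of the corresponding coefficient $|\kappa_{ij}|$ on corners whose two faces are not both in $\Gamma^D$. If there are no such corners, set $\mu=0$. For the Laplacian, $\mu=0$ whenever the grid is orthogonal at the corners.

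The adjoint problem with source $g\in L^2(\Omega)$ is to find $\psi\in H^1(\Omega)$, vanishing on $\Gamma^D$, such that
$$\int_\Omega(\Lambda\nabla\psi\cdot\nabla\varphi+\nu\psi\varphi)=\int_\Omega g\varphi\tag{5}$$
for all $\varphi\in H^1(\Omega)$ that vanish on $\Gamma^D$. We denote the blockwise $H^{1+s}$ norm by $\|\cdot\|_{1+s}$.

**Assumption 2.** There is an $s\in(1/2,1]$ such that every solution of (5) satisfies $\|\psi\|_{1+s}\le C(\|g\|_{L^2}+\|\psi\|_{L^2})$.

This condition does not depend on $\nu$. For pure Dirichlet or pure Neumann conditions, it holds in the following cases [25, 26]:

- with $s=1$ for smooth $\Lambda$ on a smooth domain;
- with $s=1$ on a convex domain, for the Laplacian and, in the Dirichlet case, for any smooth $\Lambda$;
- with some $s>1/2$ for the Laplacian on any Lipschitz polygon or polyhedron.

## 4. SBP-SAT discretization

Each block carries the tensor-product grid $\xi=h\alpha$, $\alpha\in\{0,\dots,N\}^d$. Grid functions have separate values in each block. Let $\langle\cdot,\cdot\rangle_k$ and $\langle\cdot,\cdot\rangle_\gamma$ be the tensor-product quadratures defined by $\mathsf H$ on the reference cube and on a face. Set $(w,v)_h=\sum_k\langle Jw,v\rangle_k$ and $\|v\|_h^2=(v,v)_h$.

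For a grid line $\ell$ in direction $i$, written $\ell\parallel i$, let $v_\ell$ be the restriction of $v$ to $\ell$. Let $H_\ell$ be the product of the quadrature weights in the other directions. With $\mathsf D_i$ denoting $\mathsf D$ applied in direction $i$, define
$$a_k(w,v)=\sum_i\sum_{\ell\parallel i}H_\ell\,v_\ell^T\mathsf M(\kappa_{ii})w_\ell+\sum_{i\ne j}\langle\kappa_{ij}\mathsf D_jw,\mathsf D_iv\rangle_k,$$
$$\mathsf F_\gamma w=n_\gamma\Big(\kappa_{ii}\mathbf d_\gamma^Tw+\sum_{j\ne i}\kappa_{ij}\mathsf D_jw\Big),\qquad\gamma\perp i.$$
Here $\mathbf d_\gamma$ is $\mathbf d_0$ or $\mathbf d_N$, applied in direction $i$.

On an interface between blocks $k$ and $l$, put $[v]=v_k-v_l$ and $\{\mathsf Fw\}=\frac12(\mathsf F_\gamma w_k-\mathsf F_\gamma w_l)$, where each flux is outward from its own block. On a Dirichlet face, put $[v]=v$ and $\{\mathsf Fw\}=\mathsf F_\gamma w$. Writing $\sum_{ID}$ for the sum over these two kinds of face, let
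$$a_h(w,v)=\sum_ka_k(w,v)-\sum_{ID}\Big(\langle\{\mathsf Fw\},[v]\rangle_\gamma+\langle\{\mathsf Fv\},[w]\rangle_\gamma-h^{-1}\langle\sigma[w],[v]\rangle_\gamma\Big),$$
$$b_h(u;v)=\sum_{\gamma\subset\Gamma^N}\langle\mathcal F_\gamma u,v\rangle_\gamma+\sum_{\gamma\subset\Gamma^D}\langle u,h^{-1}\sigma v-\mathsf F_\gamma v\rangle_\gamma.$$
The penalty $\sigma$ is a grid function on the faces, bounded uniformly in $h$. The functional $b_h$ involves only the boundary data.

The discretizations of (3) and (4) require that, for all $v$,
$$a_h(u_h,v)+\nu(u_h,v)_h=(f,v)_h+b_h(u;v),\tag{6}$$
$$(\mathcal Tu_h,v)_h+a_h(u_h,v)=(f,v)_h+b_h(u;v).\tag{7}$$
The initial data in (7) are nodal values. These are the weak forms of the usual schemes [3, 4], which use $\mathsf D^{(2)}(\kappa_{ii})$ for pure derivatives, $\mathsf D_i\kappa_{ij}\mathsf D_j$ for mixed derivatives, and symmetric SATs.

We use the seminorms
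$$|v|_m^2=h^{d-2}\sum_\ell\sum_j(\delta^mv_\ell)_j^2\quad(m=1,2),\qquad |v|_{\rm j}^2=h^{-1}\sum_{ID}\langle[v],[v]\rangle_\gamma,$$
$$|v|_{\rm f}^2=h^{d-2}\sum_\ell\big((\delta v_\ell)_0^2+(\delta v_\ell)_{N-1}^2\big),$$
where $\ell$ runs over all grid lines of all blocks. The corner seminorm $|v|_{\rm c}$ is defined like $|v|_{\rm f}$, with $\ell$ restricted to lines that lie in block faces. Finally, let
$$|v|_0=h^d\sum_{\text{all nodes}}|v|+h^{d-1}\sum_{\text{face nodes}}|v|+h^{d-2}\sum_{\text{corner nodes}}|v|,\qquad \|v\|_E^2=\|v\|_h^2+|v|_1^2+|v|_{\rm j}^2.$$

**Assumption 3.** There is a $\theta>0$, independent of $h$, such that $a_h(v,v)\ge\theta|v|_{\rm j}^2$ for all $v$.

This says that the scheme is still energy stable when $\sigma$ is replaced by $\sigma-\theta$. Any fixed margin is allowed. Some margin is needed, because the rate can fall to $p+1/2$ at the stability limit [9].

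## 5. Properties of the discretization

### 5.1. Consistency

The first lemma is the one-dimensional form of functional superconvergence and is due to Hicken and Zingg [13, 14]. We include a proof by the exchange of factors that is also used in [17].

**Lemma 2.** *For $f\in C^{2p}[0,1]$ and $\varphi,w\in C^{2p+1}[0,1]$,*
$$Q(f):=1^T\mathsf Hf-\int_0^1f=O(h^{2p}),\qquad B(\varphi,w):=\varphi^T\mathsf H(\mathsf Dw-w')=O(h^{2p}).$$
*The constants depend on the functions only through the indicated norms.*

*Proof.* Summation by parts gives
$$B(\varphi,w)+B(w,\varphi)=-Q((\varphi w)').\tag{8}$$
The interior rows always contribute $O(h^{2p})$ to $B$. Hence $B(\varphi,w)=O(h^{2p})$ if, near each endpoint, $w$ is a polynomial of degree at most $p$ or has a zero of order $2p$.

Let $\chi$ be smooth, equal to one near $0$ and to zero near $1$. Taking $\varphi=\chi x^a$ and $w=\chi x^b$ in (8), with $a,b\le p$, shows that $Q((\chi^2x^m)')=O(h^{2p})$ for $m<2p$. The same holds for the reflected functions. A primitive of $f$ is a linear combination of these functions plus a remainder $W$ with zeros of order $2p$ at both ends. Since $Q(W')=-B(1,W)$, the first claim follows.

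Next write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is a polynomial of degree at most $p$ near each endpoint and $\varphi_2$ has zeros of order $p+1$ there. By (8), $B(\varphi_1,w)=-B(w,\varphi_1)+O(h^{2p})=O(h^{2p})$. The closures contribute only $O(h^{2p+2})$ to $B(\varphi_2,w)$. ∎

Call $z\in\mathbb R^{N+1}$ *balanced with amplitude $A$* if

- $z_j=O(A)$ in the closures and $z_j=O(h^{2p+1})$ in the interior;
- the sums $\sum z_j$ and $\sum z_jx_j$, taken over either closure, are $O(h^{2p})$.

**Lemma 3.** *Let $\varphi$ and $b$ be smooth.*

*(i) If $w\in C^{2p+1}$, then $\mathsf H\operatorname{diag}(\varphi)(\mathsf Dw-w')$ is balanced with $A=h^{p+1}\max_{\rm closures}|\varphi|$.*

*(ii) If $w\in C^{2p+2}$, then*
$$z(b,w):=\mathsf M(b)w+\mathsf H(bw')'-(bw')(1)\,\mathbf e_N+(bw')(0)\,\mathbf e_0$$
*is balanced with $A=h^{p+1}$.*

*(iii) Every balanced vector $z$ satisfies, for all $v$,*
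$$\begin{aligned}|z^Tv|\le{}&Ch^{2p}\Big(h\sum_j|v_j|+|v_0|+|v_N|\Big)+C\min(A,h^{2p-1})\big(|(\delta v)_0|+|(\delta v)_{N-1}|\big)\\&+CA\Big(\sum_j(\delta^2v)_j^2\Big)^{1/2}.\end{aligned}$$

*Proof.* In (i) and (ii), the bounds on the entries follow from Definition 1. We treat the moments over the left closure; the right closure is analogous. In (i), these moments differ from $B(\chi x^m\varphi,w)$, $m=0,1$, by interior terms of total size $O(h^{2p})$. Lemma 2 then applies.

In (ii), replacing $w$ by $\chi w$ leaves the left closure unchanged and makes the right closure vanish. It therefore suffices to bound $\zeta^Tz(b,w)$ for affine $\zeta$ and arbitrary $w\in C^{2p+2}$. By (1) and Lemma 2,
$$\begin{aligned}\zeta^Tz(b,w)&=\zeta'\,b^T\mathsf{HD}w+\zeta^T\mathsf H(bw')'-\zeta bw'\big|_0^1\\&=\int_0^1(\zeta bw')'-\zeta bw'\big|_0^1+O(h^{2p})=O(h^{2p}).\end{aligned}$$

For (iii), write $v_j=v_0+x_j(\delta v)_0/h+r_j$ on the left closure, where $|r_j|\le C\sum_{l<n}|(\delta^2v)_l|$. The zeroth moment of $z$ is $O(h^{2p})$, and its first moment is $O(\min(Ah,h^{2p}))$. Expand in the same way about $x=1$ on the right closure, and bound the interior entries directly. ∎

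For $u\in X$, define the residual
$$\rho(v)=a_h(u,v)-(Lu,v)_h-b_h(u;v),$$
and set $\beta_h=h^{p+3/2}+\mu h^{p+1}$.

**Theorem 1.** *For all $u\in X$ and all grid functions $v$,*
$$|\rho(v)|\le C\|u\|_X\Big(h^{2p}|v|_0+h^{2p-1/2}|v|_{\rm f}+\min\{(\mu+h)h^{p+1},h^{2p-1}\}|v|_{\rm c}+\beta_h(|v|_2+|v|_{\rm j})\Big).\tag{9}$$

*Proof.* Normalize $\|u\|_X=1$ and put $\mathsf T_i=\mathsf D_i-\partial_i$. The terms of $a_h(u,v)$ that contain $[u]$ either vanish or cancel against $b_h$. Continuity of the flux then gives
$$\rho(v)=\sum_k\rho_k(v)-\sum_{ID}\langle\{\mathsf Fu-\mathcal Fu\},[v]\rangle_\gamma,$$
where
$$\rho_k(v)=a_k(u,v)+\sum_{i,j}\langle\partial_i(\kappa_{ij}\partial_ju),v\rangle_k-\sum_{\gamma\subset\partial\Omega_k}\langle\mathcal F_\gamma u,v\rangle_\gamma.$$

The terms of $\rho_k$ that contain $\kappa_{ii}$ add up to
$$\sum_{\ell\parallel i}H_\ell\,v_\ell^Tz(\kappa_{ii},u).\tag{10}$$
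For $i\ne j$, sum by parts in direction $i$ and substitute $\mathsf D_j=\partial_j+\mathsf T_j$ and $\mathsf D_i=\partial_i+\mathsf T_i$. The terms that contain $\kappa_{ij}$ add up to
$$\begin{aligned}&-\big\langle\mathsf T_i(\kappa_{ij}\partial_ju)+(\partial_i\kappa_{ij})\mathsf T_ju+\kappa_{ij}\mathsf T_j\partial_iu+\mathsf T_i(\kappa_{ij}\mathsf T_ju),\,v\big\rangle_k\\&+\sum_{\gamma\perp i}n_\gamma\langle\kappa_{ij}\mathsf T_ju,v\rangle_\gamma.\end{aligned}\tag{11}$$
Let $\rho_{\rm vol}$ be the sum of all terms (10) and of all the first lines of (11).

Split the flux error as $\mathsf F_\gamma u-\mathcal F_\gamma u=\eta^{\rm n}_\gamma+\eta^{\rm t}_\gamma$, with
$$\eta^{\rm n}_\gamma=n_\gamma\kappa_{ii}(\mathbf d_\gamma^Tu-\partial_iu),\qquad\eta^{\rm t}_\gamma=n_\gamma\sum_{j\ne i}\kappa_{ij}\mathsf T_ju.$$
On a Dirichlet face, the second line of (11) cancels the contribution of $\eta^{\rm t}$ to the jump term. Let $\bar v$ equal $v$ on $\Gamma^N$ and the mean of the two values of $v$ on $\Gamma^I$. Then
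$$\rho(v)=\rho_{\rm vol}(v)+\sum_k\sum_{\gamma\subset\partial\Omega_k,\ \gamma\not\subset\Gamma^D}\langle\eta^{\rm t}_\gamma,\bar v\rangle_\gamma-\sum_{ID}\langle\{\eta^{\rm n}\},[v]\rangle_\gamma.\tag{12}$$

*Volume terms.* The derivatives of $\kappa_{ij}\mathsf T_ju$ in $\xi_i$, up to order $p+1$, are $O(h^p)$. Hence $\mathsf T_i(\kappa_{ij}\mathsf T_ju)=O(h^{2p})$ at every node. By Lemma 3, each of the other terms of $\rho_{\rm vol}$ has the form $\sum_\ell H_\ell z_\ell^Tv_\ell$, with $z_\ell$ balanced with amplitude $h^{p+1}$, uniformly in $\ell$. There are $O(h^{1-d})$ lines, and $H_\ell=O(h^{d-1})$. Lemma 3(iii) and the Cauchy–Schwarz inequality give
$$|\rho_{\rm vol}(v)|\le C\big(h^{2p}|v|_0+h^{2p-1/2}|v|_{\rm f}+h^{p+3/2}|v|_2\big).$$

*Tangential terms.* Let $\gamma\perp i$ be a face of block $k$ that is not a Dirichlet face. The closure nodes of a line $\ell\subset\gamma$, $\ell\parallel j$, lie within $O(h)$ of a corner counted in $\mu$. At these nodes $|\kappa_{ij}|\le\mu+Ch$. Thus $\langle\eta^{\rm t}_\gamma,v_k\rangle_\gamma$ is a sum over $O(h^{2-d})$ lines, with weights $O(h^{d-2})$, of products with balanced vectors of amplitude $A=(\mu+h)h^{p+1}$. It is therefore bounded by
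$$C\big(h^{2p}|v|_0+\min(A,h^{2p-1})|v|_{\rm c}+A|v|_2\big).$$

*Jump terms.* On an interface, $\bar v-v_k=\pm\frac12[v]$ and $\langle\eta^{\rm t}_\gamma,\eta^{\rm t}_\gamma\rangle_\gamma\le C(h^{4p}+(\mu+h)^2h^{2p+1})$. On every face, $\eta^{\rm n}_\gamma=O(h^{p+1})$. The remaining terms of (12) are thus at most $C\beta_h|v|_{\rm j}$. Since $A\le\beta_h$, the three bounds give (9). ∎

### 5.2. Adjoint consistency

The adjoint solution is not smooth enough for a pointwise truncation error. We instead compare discrete and exact fluxes on the control volumes associated with $\mathsf H$ [22].

Put $\bar x_0=0$ and $\bar x_{j+1}=\bar x_j+h\omega_j$. Then $\bar x_{N+1}=1^T\mathsf{HD}x=1$ and $\bar x_j=x_j+O(h)$. The boxes $V_\alpha=\prod_i[\bar x_{\alpha_i},\bar x_{\alpha_i+1}]$ tile the reference cube. Their volumes and face areas are exactly the quadrature weights. Let $Pv$ be the function on $\Omega$ that equals $v_\alpha$ on $\Phi_k(V_\alpha)$. The norms $\|Pv\|_{L^2}$ and $\|v\|_h$ are uniformly equivalent.

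Let $B_\alpha$ be the intersection of the reference cube with a cube centered at $h\alpha$. Its side is a fixed multiple of $h$, large enough that $B_\alpha$ contains $V_\alpha$ and all stencils attached to $\alpha$. For $\psi$ blockwise in $H^{1+s}$, $1/2<s\le1$, define in reference coordinates
$$o_\alpha=h^{s-d/2}|\nabla\psi|_{H^s(B_\alpha)},\qquad m_\alpha=h^{-d/2}\|\nabla\psi\|_{L^2(B_\alpha)},\qquad \mathcal N_h(\psi)^2=h^d\sum_{k,\alpha}o_\alpha^2.$$
The sets $B_\alpha$ have bounded overlap, so
$$\mathcal N_h(\psi)\le Ch^s\|\psi\|_{1+s}.\tag{13}$$

Since $d\le3$, the function $\psi$ has nodal values. Let $\pi_\alpha$ be the affine function with the same mean value and mean gradient as $\psi$ on $B_\alpha$. After scaling to unit size, the Poincaré, Sobolev, and trace inequalities give
$$h^{-1}\|\psi-\pi_\alpha\|_{L^\infty(B_\alpha)}+\frac1{|\Sigma|}\int_\Sigma|\nabla(\psi-\pi_\alpha)|\le Co_\alpha,\qquad|\nabla\pi_\alpha|\le Cm_\alpha\tag{14}$$
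for every face $\Sigma$ of $V_\alpha$.

**Theorem 2.** *Let $\psi$ solve (5) and be blockwise in $H^{1+s}$, $1/2<s\le1$. Then, for all grid functions $v$,*
$$\Big|a_h(\psi,v)+\nu(\psi,v)_h-\int_\Omega g\,Pv\Big|\le C\big(\mathcal N_h(\psi)+h\|\psi\|_{H^1}\big)\|v\|_E.$$

*Proof.* Let $\Sigma_{\alpha,i}$ be the face between $V_\alpha$ and the next box in direction $i$. Since $[\psi]=0$, (2) gives
$$a_h(\psi,v)=\sum_{k,i,\alpha}|\Sigma_{\alpha,i}|\,q_{\alpha,i}(\psi)\,(\delta_iv)_\alpha-\sum_{ID}\langle\{\mathsf F\psi\},[v]\rangle_\gamma,\tag{15}$$
where
$$q_{\alpha,i}(w)=\Big(h^{-1}\mathsf G(\kappa_{ii})\delta_iw+\sum_{j\ne i}\mathsf K^T(\kappa_{ij}\mathsf D_jw)\Big)_\alpha$$
and $\delta_i$, $\mathsf G$, and $\mathsf K^T$ act in direction $i$.

The field $\kappa\nabla\psi$ lies in $H^s$ and has divergence $-J(g-\nu\psi)\in L^2$. Its normal component is continuous across interfaces and vanishes on $\Gamma^N$. The divergence theorem on each $V_\alpha$ yields
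$$\int_\Omega(g-\nu\psi)Pv=\sum_{k,i,\alpha}(\delta_iv)_\alpha\int_{\Sigma_{\alpha,i}}(\kappa\nabla\psi)_i-\sum_{ID}\int_\gamma\{\mathcal F\psi\}[Pv],\tag{16}$$
where the integrals on the right are in reference coordinates.

If $\kappa$ is constant and $w$ is affine, the last identities in (2) show that $q_{\alpha,i}(w)=(\kappa\nabla w)_i$. Write $\psi=\pi_\alpha+(\psi-\pi_\alpha)$, freeze $\kappa$ in the first part, and use (14). This gives
$$\Big|q_{\alpha,i}(\psi)-\frac1{|\Sigma_{\alpha,i}|}\int_{\Sigma_{\alpha,i}}(\kappa\nabla\psi)_i\Big|\le C(o_\alpha+hm_\alpha).$$
In the same way, $(\mathsf F_\gamma\psi)_\alpha$ differs from the mean of $\mathcal F_\gamma\psi$ over $\gamma\cap V_\alpha$ by at most $C(o_\alpha+hm_\alpha)$. By the Cauchy–Schwarz inequality, the difference between (15) and (16) satisfies the stated bound.

Finally, $|J\psi-(J\psi)_\alpha|\le Ch(o_\alpha+m_\alpha+|\psi|)$ on $V_\alpha$. This gives the same bound for $(\psi,v)_h-\int_\Omega\psi\,Pv$. ∎

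**Lemma 4.** *Let $\psi$ be as in Theorem 2, with $\|\psi\|_{1+s}=1$. Its nodal values satisfy*
$$|\psi|_{\rm j}=0,\quad|\psi|_0\le C,\quad|\psi|_2\le Ch^s,\quad|\psi|_{\rm f}\le Ch^{1/2},\quad|\psi|_{\rm c}\le\begin{cases}Ch^s,&s<1,\\Ch|\log h|^{1/2},&s=1.\end{cases}$$

*Proof.* The first two statements hold because $\psi$ is bounded, continuous, and zero on $\Gamma^D$. By (14), $|(\delta_i^2\psi)_\alpha|\le Cho_\alpha$ and $|(\delta_i\psi)_\alpha|\le Ch(o_\alpha+m_\alpha)$. Together with (13), this proves the third statement. It also reduces the last two to bounding $\nabla\psi$ in $L^2$ on $O(h)$-neighborhoods of the faces and of the corners.

Near a face, the trace theorem on parallel slices gives the bound $Ch^{1/2}$. Near a corner, consider first a function $w$ on the unit square. By Hölder's inequality, its $L^2$ norm on a set of area $O(h^2)$ is at most $Ch^{1-2/r}\|w\|_{L^r}$. If $s<1$, take $r=2/(1-s)$ and use $H^s\subset L^r$. If $s=1$, take $r=|\log h|$ and use $\|w\|_{L^r}\le C\sqrt r\,\|w\|_{H^1}$. For $d=3$, apply this on the slices orthogonal to the edge and integrate. ∎

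### 5.3. Energy stability

**Proposition 1.** *Under Assumptions 1 and 3, $a_h(v,v)+\nu\|v\|_h^2\ge c\|v\|_E^2$. Moreover,*
$$h^{1/2}|v|_0+|v|_2+|v|_{\rm f}+|v|_{\rm c}\le C\|v\|_E.\tag{17}$$

*Proof.* Let $\kappa\succeq\kappa_0I$ with $\kappa_0>0$. Then $\mathsf R(\kappa_{ii})\succeq\kappa_0\mathsf R(1)$, and so
$$a_k(v,v)=\sum_{i,j}\langle\kappa_{ij}\mathsf D_jv,\mathsf D_iv\rangle_k+\sum_i\sum_{\ell\parallel i}H_\ell v_\ell^T\mathsf R(\kappa_{ii})v_\ell\ge\kappa_0\sum_{\ell}H_\ell v_\ell^T\mathsf M(1)v_\ell.$$
Lemma 1 gives $\sum_ka_k(v,v)\ge c|v|_1^2$.

The flux $\mathsf F_\gamma$ is local and annihilates constants, so $h\langle\mathsf F_\gamma v,\mathsf F_\gamma v\rangle_\gamma\le C|v|_1^2$. Borrowing half of the volume term yields $a_h(v,v)\ge\frac c2|v|_1^2-C|v|_{\rm j}^2$. With Assumption 3, we obtain $|v|_1^2+|v|_{\rm j}^2\le Ca_h(v,v)$.

On each grid line, $\max_jv_j^2\le2\min_jv_j^2+2h^{-1}\sum_j(\delta v)_j^2$. Summing over the lines normal to a face $\gamma$ of block $k$ gives
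$$\langle v,v\rangle_\gamma\le C(\langle v,v\rangle_k+|v|_1^2),\qquad\langle v,v\rangle_k\le C(\langle v,v\rangle_\gamma+|v|_1^2).$$
If $\nu=0$, start at a Dirichlet face and apply these inequalities from block to block. This gives $\|v\|_h^2\le C(|v|_1^2+|v|_{\rm j}^2)$ and completes the proof of coercivity.

The first of the two inequalities also bounds the face sum in $|v|_0$ by $C\|v\|_E$, and the corner sum by $Ch^{-1/2}\|v\|_E$. The other seminorms in (17) are at most $C|v|_1$. ∎

### 5.4. Solution accuracy

Define
$$\mathcal E_h=h^{2p}+h^{p+3/2+s}+\mu\,h^{p+1+s}L_h,\qquad L_h=\begin{cases}|\log h|^{1/2},&p=2\text{ and }s=1,\\1,&\text{otherwise.}\end{cases}$$

**Theorem 3.** *Let Assumptions 1–3 hold, and let $u\in X$ solve (3). Then (6) has a unique solution, and*
$$\|u-u_h\|_E\le C\big(h^{p+3/2}+\mu h^{p+1}\big)\|u\|_X,\qquad\|u-u_h\|_h\le C\,\mathcal E_h\|u\|_X.$$

*Proof.* Unique solvability follows from Proposition 1. Normalize $\|u\|_X=1$. The error $e_h=u-u_h$ satisfies
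$$a_h(e_h,v)+\nu(e_h,v)_h=\rho(v)\qquad\text{for all }v.\tag{18}$$
Since $2p-1/2\ge p+3/2$, (9) and (17) give $|\rho(v)|\le C\beta_h\|v\|_E$. Taking $v=e_h$ proves the first estimate.

Now let $\psi$ solve (5) with $g=Pe_h$. By Assumption 2, $\|\psi\|_{1+s}\le C\|e_h\|_h$. Theorem 2, the symmetry of $a_h$, (13), and (18) give
$$c\|e_h\|_h^2\le\int_\Omega g\,Pe_h\le|\rho(\psi)|+Ch^s\beta_h\|\psi\|_{1+s}.$$
By Theorem 1 and Lemma 4,
$$|\rho(\psi)|\le C(h^{2p}+h^s\beta_h)\|\psi\|_{1+s}+C\min\{(\mu+h)h^{p+1},h^{2p-1}\}\,|\psi|_{\rm c}.$$
If $p\ge3$, then $h^{2p-1}\le h^{p+2}$, and the last term is at most $Ch^{p+3/2+s}\|\psi\|_{1+s}$. If $p=2$, the first entry of the minimum bounds it by $C(\mu h^{3+s}L_h+h^4)\|\psi\|_{1+s}$. In both cases $\|e_h\|_h^2\le C\mathcal E_h\|e_h\|_h$. ∎

Setting $s=1$ gives the table in Section 1. If $\mu=0$, the rate is at least $p+2$ for every $s>1/2$.

**Theorem 4.** *Let Assumptions 1–3 hold. Let $m\in\{1,2\}$ be the order of $\mathcal T$, and let $u\in C^m([0,T];X)$ solve (4). Then the solution of (7) satisfies*
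$$\max_{0\le t\le T}\|u(t)-u_h(t)\|_h\le C(1+T)^m\,\mathcal E_h\,\|u\|_{C^m([0,T];X)}.$$

*Proof.* Let $w(t)$ solve (6) with $\nu=1$, source $Lu(t)+u(t)$, and the boundary data of $u(t)$. Put $e=u-w$. The map $u\mapsto e$ is linear and independent of $t$. Theorem 3 therefore bounds $\partial_t^re$, $0\le r\le m$, by $C\mathcal E_h\|u\|_{C^m([0,T];X)}$.

Define $\mathsf A$ by $(\mathsf Aw,v)_h=a_h(w,v)$. It is self-adjoint and nonnegative. The difference $\vartheta=u_h-w$ satisfies
$$\mathcal T\vartheta+\mathsf A\vartheta=\mathcal Te-e$$
and has the same initial data as $e$. The operators $\exp(-t\mathsf A)$, $\exp(-\mathrm it\mathsf A)$, and $\cos(t\mathsf A^{1/2})$ have norm at most one, while $\mathsf A^{-1/2}\sin(t\mathsf A^{1/2})$ has norm at most $t$. Duhamel's formula gives the stated bound for $\vartheta$, and $u-u_h=e-\vartheta$. ∎

## 6. Sharpness of the estimates

In this section $d=2$, $\nu=0$, the physical coordinates are $(x,y)$, and Assumptions 1 and 3 hold. For $w=x^{p+1}/(p+1)!$, define the constants $\tau_j$ by
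$$\big(\mathsf H(\mathsf Dw-w')\big)_j=h^{p+1}\tau_j,\qquad0\le j<n.$$
Lemma 3 forces $\sum\tau_j=0$, and likewise at the right closure. We assume that the closure of $\mathsf D$ has order exactly $p$. Then $\tau_{j_*}\ne0$ for some $j_*\ge1$.

For the classical fourth-order operator [1], with $(\omega_0,\dots,\omega_3)=(17,59,43,49)/48$, direct evaluation gives
$$(\tau_0,\dots,\tau_3)=\tfrac1{288}(-43,\,59,\,-5,\,-11),\qquad\sum_jj\tau_j=\tfrac1{18},\tag{19}$$
and $\tau_j=0$ for $j>3$.

Suppose that $\kappa$ is constant on each block and that $u$ is a polynomial of total degree $p+1$ in $\xi$. Then $\mathsf T_ju$ is independent of $\xi_i$ for $i\neq j$, and exactness gives $\rho_{\rm vol}=0$ and $\eta^{\rm n}=0$. In this case only the tangential term remains in (12).

### 6.1. A vertex shared by three blocks

Let $t_a=(\cos\frac{2\pi a}3,\sin\frac{2\pi a}3)$. The three rhombi $\Phi_a(\xi)=\xi_1t_a+\xi_2t_{a+1}$, $a=0,1,2$, form a regular hexagon. Take $\Lambda=I$ and Dirichlet conditions. Then $s=1$ and $\kappa_{12}=\mu=1/\sqrt3$.

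**Proposition 2.** *For $u=x^{p+1}/(p+1)!$, we have $\max|e_h|\ge ch^{p+1}$ and $\|e_h\|_h\ge ch^{p+2}$. If $p=2$ and $\mathsf D$ is the classical operator, then*
$$c\,h^4|\log h|^{1/2}\le\|e_h\|_h\le C\,h^4|\log h|^{1/2}.$$

*Proof.* Each interface receives equal contributions from its two blocks. If $[v]=0$ and $v$ vanishes near $\partial\Omega$, then (12) becomes
$$\rho(v)=-\frac2{\sqrt3}\,h^{p+1}\sum_{a=0}^2\Big(\cos\frac{2\pi a}3\Big)^{p+1}\sum_j\tau_j\,v(jht_a).\tag{20}$$
Let $v$ equal one at both copies of the node $j_*ht_0$ and zero elsewhere. Then $|\rho(v)|\ge ch^{p+1}$. The matrix of $a_h$ has bounded entries and boundedly many nonzero entries per row, so $|a_h(e_h,v)|\le C\max|e_h|$. By (18), $\max|e_h|\ge ch^{p+1}$. The second claim follows from $\|e_h\|_h\ge ch\max|e_h|$.

Now let $p=2$ and $r=(x^2+y^2)^{1/2}$. Choose a smooth cutoff $\chi(r)$ that equals one near $0$ and vanishes for $r\ge1/2$, and put
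$$\psi=-\tfrac12\,x\,\chi(r)\log(r^2+h^2),\qquad g=-\Delta\psi.$$
Since $|\nabla^2\psi|\le C/(r+h)$, we have $\|\psi\|_{H^2}\le C|\log h|^{1/2}$. Also, $\psi(jht_a)=jh\cos(2\pi a/3)\,(|\log h|+O(1))$ for $j<n$. From (19), (20), and $\sum_a\cos^4(2\pi a/3)=9/8$, we obtain
$$\rho(\psi)=-\frac{h^4|\log h|}{8\sqrt3}+O(h^4).$$
Theorem 3 gives $\|e_h\|_E\le Ch^3$. Hence, by Theorem 2 and (18),
$$C|\log h|^{1/2}\|e_h\|_h\ge\Big|\int_\Omega g\,Pe_h\Big|\ge|\rho(\psi)|-Ch^4|\log h|^{1/2}.$$
This proves the lower bound. The upper bound is Theorem 3. ∎

### 6.2. A Cartesian block

**Proposition 3.** *On the unit square with Dirichlet conditions, let $\Lambda=\operatorname{diag}(b,1)$, $b=1+x^{p+1}/(p+1)!$, and $u=x$. Then $\mu=0$, $s=1$, and $\|e_h\|_h\ge ch^{p+5/2}$.*

*Proof.* By (1) and summation by parts, $z(b,x)=-\mathsf H(\mathsf Db-b')$. Let $v$ equal one at the nodes $(j_*h,lh)$, $0<l<N$, and zero elsewhere. Then $[v]=0$, and (10) and (12) give $\rho(v)=-(1-2h\omega_0)h^{p+1}\tau_{j_*}$. On the other hand,
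$$|a_h(e_h,v)|\le Ch^{-2}\|e_h\|_h\|v\|_h\le Ch^{-3/2}\|e_h\|_h.$$
The claim follows from (18). ∎

### 6.3. A corner with mixed boundary conditions

**Proposition 4.** *Let $p=2$ and let $\mathsf D$ be the classical operator. On the unit square, let $\Gamma^N$ be the side $x=0$ and let $\Gamma^D$ consist of the other three sides. Take*
$$\Lambda=\begin{pmatrix}1&\varepsilon\\\varepsilon&1\end{pmatrix},\qquad u=\frac{y^3}6,\qquad\lambda=\frac{\pi}{\pi+2\arcsin\varepsilon}.$$
*Fix a penalty that satisfies Assumption 3 for $\varepsilon=0$. For each sufficiently small $\varepsilon>0$ and each $s\in(1/2,\lambda)$, there are constants $c,C>0$ such that, for all small $h$,*
$$c\,h^{3+\lambda}\le\|e_h\|_h\le C\,h^{3+s}.$$

*Proof.* The forms $a_h$ for $\varepsilon$ and for $0$ differ by at most $C\varepsilon\|w\|_E\|v\|_E$. Hence Assumption 3 and Proposition 1 hold uniformly for small $\varepsilon$.

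The change of variable
$$\zeta=\frac{x-\varepsilon y}{\sqrt{1-\varepsilon^2}}+\mathrm iy$$
turns $L$ into $-\Delta$ on a parallelogram. The two Dirichlet–Neumann corners have angles $\pi/2\pm\arcsin\varepsilon$. The larger angle equals $\pi/(2\lambda)$ and lies at the origin. The smallest singular exponent is thus $\lambda$, and Assumption 2 holds for all $s\in(1/2,\lambda)$ [25]. Theorem 3 gives the upper bound.

In the rest of the proof, $\lambda\ge7/8$ and the constants are independent of $\varepsilon$. By (12), $\rho(v)$ equals $-\varepsilon h^3\sum_j\tau_jv(0,jh)$ plus a similar sum at the corner $(0,1)$. The coefficients in each sum add up to zero. Therefore $|\rho(v)|\le C\varepsilon h^3|v|_1$, and
$$\|e_h\|_E\le C\varepsilon h^3.\tag{21}$$

With the cutoff $\chi$ from the proof of Proposition 2, let $\psi=\chi(|\zeta|)\operatorname{Im}\zeta^\lambda$. This function satisfies the homogeneous boundary conditions and solves (5) with $\|g\|_{L^2}+\|\psi\|_{H^1}\le C$. Near the origin, $\psi(0,y)=(1-\varepsilon^2)^{-\lambda/2}y^\lambda$. Hence
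$$|\rho(\psi)|\ge\varepsilon h^{3+\lambda}\Big|\sum_j\tau_jj^\lambda\Big|.\tag{22}$$

We apply Theorem 2 with the fixed index $s=3/4$. The scale-invariant Sobolev inequality $|w|_{H^{3/4}(B_\alpha)}\le C\|\nabla w\|_{L^{8/5}(B_\alpha)}$ and the bound $|\nabla^2\psi|\le C((1-\lambda)|\zeta|^{\lambda-2}+1)$ give
$$h^{3/4}|\nabla\psi|_{H^{3/4}(B_\alpha)}\le C\big((1-\lambda)h^\lambda(1+|\alpha|)^{\lambda-2}+h^2\big).$$
Since $\sum_\alpha(1+|\alpha|)^{2\lambda-4}\le C/(1-\lambda)$, it follows that $\mathcal N_h(\psi)\le C((1-\lambda)^{1/2}h^\lambda+h)$.

Theorem 2, together with (18), (21), and (22), now yields
$$C\|e_h\|_h\ge\Big|\int_\Omega g\,Pe_h\Big|\ge\varepsilon h^{3+\lambda}\Big(\Big|\sum_j\tau_jj^\lambda\Big|-C(1-\lambda)^{1/2}-Ch^{1-\lambda}\Big).$$
As $\varepsilon\to0$, we have $\lambda\to1$, and the sum tends to $1/18$ by (19). Fix $\varepsilon$ small, and then let $h\to0$. ∎

**Remark 1.** The lower bounds carry over to Theorem 4. Regard $u$ as a stationary solution of (4). The error of (7) is then $(I-S_t(\mathsf A))e_h$, where $S_t(a)$ is $\exp(-ta)$, $\cos(t\sqrt a)$, or $\exp(-\mathrm ita)$. The spectrum of $\mathsf A$ lies in $[c,\infty)$. On this set, the mean of $1-S_t(a)$ over $0\le t\le T$ is bounded away from zero in modulus. The maximum error on $[0,T]$ is therefore at least $c_T\|e_h\|_h$.

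**Remark 2.** Propositions 2 and 4 disprove the rate $\min(2p,p+2)$ in general, but they do not contradict [7], where the boundary order includes the errors of the SATs. The tangential derivative in the flux has only order $p$ near a corner. After multiplication by $\mathsf H^{-1}$, it produces a truncation error of order $p-1$ there. Errors localized at corners were studied in [10]; in the present setting they arise on conforming grids, from the mixed derivatives.

## 7. Conclusions

We have used the cancellation behind functional superconvergence to determine the solution accuracy of narrow-stencil SBP-SAT discretizations with variable coefficients on curvilinear multiblock grids. No determinant condition is needed. The following findings apply to elliptic, heat, wave, and Schrödinger problems.

- With an $H^2$-regular adjoint, the rate $p+2$ holds for every $p\ge3$ and cannot be improved.
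- For $p=2$, the sharp bound under the same hypothesis is $h^4|\log h|^{1/2}$.
- The block corners limit these rates. If the mixed-derivative coefficients vanish there, the rate is $\min(2p,p+5/2)$.
- With an $H^{1+s}$-regular adjoint, $1/2<s<1$, the rate is at least $p+1+s$. For $p=2$, a loss of this size occurs even with a polynomial solution.

The analysis is restricted to scalar equations, blockwise smooth solutions, and conforming interfaces. We have not shown that the rate $p+1+s$ is attained when $p\ge3$ and $s<1$.

## Appendix A. Uniform nullspace consistency

*Proof of Lemma 1.* Write $\mathsf G=\mathsf G(1)$. We must show that $\mathsf G\succeq cI$. Since $\mathsf R(1)\succeq0$, (2) gives
$$w^T\mathsf Gw\ge\sum_j(\mathsf Kw)_j^2/\omega_j\qquad\text{for all }w.\tag{23}$$
Let $\hat d$ and $\hat m$ be the symbols in Assumption 1. Away from the ends, $\mathsf G$ and $\mathsf K$ are Toeplitz, with symbols $\hat g=\hat m/(2-z-z^{-1})$ and $\hat k=\hat d/(z-1)$. Both equal one at $z=1$, so these Laurent polynomials are coprime. By (23), $\hat g\ge|\hat k|^2$ on the unit circle. Hence $\hat g>0$ there.

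Let $\mathsf G_\infty$ and $\mathsf K_\infty$ be the operators on $\ell^2(\mathbb N_0)$ formed from the left closure and the interior stencil. The operator $\mathsf G_\infty$ is nonnegative and is a finite-rank perturbation of a positive definite Toeplitz operator. It is therefore bounded below unless it has a null vector $w\ne0$.

For such a vector, (23) gives $\mathsf K_\infty w=0$. Bézout's identity for $\hat g$ and $\hat k$ then shows that $w_j=0$ for large $j$. For large $N$, the partial sums of $w$ would be a nonconstant null vector of $\mathsf M(1)$, contrary to Assumption 1. Thus $\mathsf G_\infty\succeq cI$, and the same holds for the right closure.

Finally, choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, vanishing near $x=1$ and $x=0$, respectively. Since $\mathsf G$ is banded with bounded entries,
$$w^T\mathsf Gw=\sum_{a=1,2}(\chi_aw)^T\mathsf G(\chi_aw)+O(h)\,w^Tw\ge(c-Ch)\,w^Tw.\qquad∎$$

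For the central stencils of order six, with $r=(2-z-z^{-1})/4$,
$$\hat d=\tfrac12(z-z^{-1})\big(1+\tfrac23r+\tfrac8{15}r^2\big),\qquad\hat m=4r\big(1+\tfrac13r+\tfrac8{45}r^2\big).$$
For order four, the $r^2$ terms in the parentheses are omitted. In both cases the two polynomials in parentheses are coprime and $\hat m(-1)\ne0$. The second condition of Assumption 1 follows.

For the classical fourth-order operator, the four left closure rows of $\mathsf Dv=0$ determine $v_0$ and $v_1$ and impose
$$7v_2-8v_4+v_5=0,\qquad6v_2-7v_3+v_4=0.$$
These two conditions are linearly independent on the spurious interior solutions $(-1)^j$ and $(4-\sqrt{15})^j$. The same holds at the right end. Hence $\mathsf D$ annihilates only constants for large $N$, and the first condition of Assumption 1 holds as well.
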